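\documentclass[a4paper,reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\title{\bfseries Large-Time Behavior for Planar Compressible
Magnetohydrodynamic Equations with Temperature-Dependent Viscosity:
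Fixed Exponents and Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional planar compressible magnetohydrodynamic system on
the line and the half-line, with longitudinal viscosity $\mu_0\theta^\gamma$
and heat conductivity $\widetilde\kappa\theta^\beta$. For arbitrarily large
$H^1$ data, global existence and asymptotic stability have been known when
$\gamma$ is small in terms of the data. We prove both without any smallness
condition when $\beta<3\gamma\le1+\beta$ and $\gamma+\beta\le1$. This range
contains $0<\gamma=\beta\le\frac12$, and hence the Chapman--Enskog law for hard
spheres. The result appears to be new even for the Navier--Stokes equations. It
also holds for a class of more general laws. For $\frac12<\gamma=\beta<2$ we
show that a solution can break down only if its temperature approaches zero.
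The main tool is a two-point functional of the velocity and the temperature,
which shows that the logarithm of the specific volume is almost convex on small
scales, uniformly in time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Planar magnetohydrodynamic (MHD) flows of a viscous, heat-conducting ideal gas
are governed, in the Lagrangian mass coordinate, by
\begin{align}
v_t&=u_x,\label{eq:mass}\\
u_t+\Bigl(P+\frac12|b|^2\Bigr)_x&=\Bigl(\frac{\mu u_x}{v}\Bigr)_x,\label{eq:mom}\\
w_t-b_x&=\Bigl(\frac{\lambda w_x}{v}\Bigr)_x,\label{eq:trans}\\
(vb)_t-w_x&=\Bigl(\frac{\nu b_x}{v}\Bigr)_x,\label{eq:ind}\\
c_v\theta_t+Pu_x&=\Bigl(\frac{\kappa\theta_x}{v}\Bigr)_x
+\frac{\mu u_x^2+\lambda|w_x|^2+\nu|b_x|^2}{v}.\label{eq:temp}
\end{align}
Here $t>0$, and $x$ ranges over $\Omega=\R$ or $\Omega=(0,\infty)$. The
unknowns are the specific volume $v$, the longitudinal velocity $u$, the
temperature $\theta$, and the transverse velocity and magnetic field
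$w,b\in\R^2$. The pressure is $P=R\theta/v$, and $R,c_v,\lambda,\nu$ are
positive constants. For strong solutions, \eqref{eq:temp} is equivalent to the
balance of total energy. Setting $w=b=0$ gives the compressible Navier--Stokes
equations.

Our main interest is in the power laws
\begin{equation}\label{eq:power}
\mu=\mu_0\theta^\gamma,\qquad\kappa=\widetilde\kappa\theta^\beta,
\qquad\mu_0,\widetilde\kappa>0,\quad\gamma,\beta\ge0.
\end{equation}
Kinetic theory predicts such laws, with $\gamma=\beta=\frac12$ for hard spheres
and $\gamma=\beta=1$ for Maxwell molecules \cite{CC}. The proof treats low and
high temperatures separately. We therefore allow any smooth positive functions
$\mu(\theta),\kappa(\theta)$ such that
\begin{equation}\label{eq:general}
\begin{gathered}
\mu\asymp\theta^{\gamma_-},\quad\kappa\asymp\theta^{\beta_-}\quad(\theta\le1),
\qquad
\mu\asymp\theta^{\gamma},\quad\kappa\asymp\theta^{\beta}\quad(\theta\ge1),\\
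\theta|\mu'|+\theta^2|\mu''|\le C\mu\quad(\theta>0),
\end{gathered}
\end{equation}
with four nonnegative exponents. The sign $\asymp$ means that the ratio of the
two sides lies between positive constants.

The initial values $(v_0,u_0,\theta_0,w_0,b_0)$ are assumed to satisfy
\begin{equation}\label{eq:init}
(v_0-1,u_0,\theta_0-1,w_0,b_0)\in H^1(\Omega),\qquad
\inf_\Omega v_0>0,\quad\inf_\Omega\theta_0>0,
\end{equation}
and $(v,u,\theta,w,b)$ tends to $(1,0,1,0,0)$ at spatial infinity. We treat the
Cauchy problem on $\R$, and the two half-line problems with
\begin{equation}\label{eq:bc}
u=0,\quad w=0,\quad\theta_x=0,\quad\text{and either }b_x=0\text{ or }b=0
\qquad\text{at }x=0.
\end{equation}
On the half-line, the data are required to satisfy the Dirichlet conditions
among \eqref{eq:bc}.

The large-data theory for constant viscosity starts with Kazhikhov--Shelukhin
\cite{KS}. It rests on the identity $\mu u_x/v=(\mu\log v)_t$, which has an
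analogue when $\mu$ depends on $v$. On unbounded domains, time-independent
bounds for $v$ are due to Jiang \cite{Jiang}. Convergence to equilibrium was
proved by Li--Liang \cite{LiLiang} for $\beta=0$ and by Li--Xu \cite{LiXu} for
$\beta>0$. For MHD with temperature-independent viscosity, see Huang--Shi--Sun
\cite{HSS} on bounded intervals, and Cao--Peng--Sun \cite{CPS} for global
existence on unbounded domains.

When $\mu$ depends on $\theta$, the viscous stress is no longer a time
derivative, and the known results on large strong solutions all involve a small
or large parameter. Liu--Yang--Zhao--Zou \cite{LYZZ} take the adiabatic exponent
close to one. Wang--Zhao \cite{WangZhao}, Sun--Zhang--Zhao \cite{SZZ},
Dong--Guo \cite{DG}, and Wang--Zhang \cite{WZ} take $\gamma$ small in terms of
the data. Li--Lu--Shang \cite{LLS} treat $\gamma>2$, $\beta>2\gamma+4$ on a
bounded interval, with a boundary temperature that is high in terms of the data.

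The closest work is that of Li--Liu \cite{LiLiu}. For the three MHD problems
above they prove global existence, uniform bounds, and convergence to
equilibrium, both for $\mu=\mu_1+\mu_2v^{-\alpha}$ and for \eqref{eq:power}. In
the second case $\beta\ge0$ is arbitrary, but $\gamma\le\gamma_0$, where
$\gamma_0$ depends on the size of the data. Li--Wang \cite{LW} have since
treated $\mu=v^{-\alpha}$ with small $\alpha$. To our knowledge, there is no
fixed $\gamma>0$ for which global strong solutions were known to exist for all
data, even when $w=b=0$.

We first recall the local theory. For \eqref{eq:power} with $\gamma\le1$ this is
\cite[Lemma 1.1]{LiLiu}; for \eqref{eq:general} see Appendix~\ref{sec:local}.

\begin{lemma}\label{l:local}
Assume \eqref{eq:general} and \eqref{eq:init}. Each of the three problems has a
unique strong solution on a maximal interval $[0,T_*)$. For every $T<T_*$, the
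functions $v$ and $\theta$ are bounded away from zero on $\Omega\times[0,T]$, and
\begin{equation}\label{eq:class}
\begin{gathered}
(v-1,u,\theta-1,w,b)\in C([0,T];H^1(\Omega)),\\
(u,\theta,w,b)_t,\ (u,\theta,w,b)_{xx}\in L^2(\Omega\times(0,T)).
\end{gathered}
\end{equation}
If $\norm{(v-1,u,\theta-1,w,b)}_{H^1}$, $1/v$, and $1/\theta$ are bounded on
$[0,T_*)$, then $T_*=\infty$.
\end{lemma}

Our main theorem removes the smallness of $\gamma$ in an explicit range.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:init}, and let $\mu,\kappa$ be the power laws \eqref{eq:power}
with
\begin{equation}\label{eq:range}
\beta<3\gamma\le1+\beta,\qquad\gamma+\beta\le1.
\end{equation}
More generally, let $\mu,\kappa$ satisfy \eqref{eq:general} with
\begin{gather}
\gamma_-+\beta_-\le1,\qquad3\gamma_-\le1+\beta_-,\label{eq:low}\\
\beta<3\gamma,\qquad\frac\gamma2+|\beta-\gamma|<1.\label{eq:high}
\end{gather}
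Then, for each of the three problems, $T_*=\infty$. There are positive constants
$c,C$, depending on the coefficients and the initial data, such that
\begin{equation}\label{eq:mainvt}
c\le v(x,t),\theta(x,t)\le C\qquad(x\in\Omega,\ t\ge0)
\end{equation}
and
\begin{multline}\label{eq:mainH1}
\sup_{t\ge0}\norm{(v-1,u,\theta-1,w,b)}_{H^1}^2\\
+\int_0^\infty\Bigl\{\norm{v_x}_{L^2}^2+\norm{(u,\theta,w,b)_x}_{H^1}^2
+\norm{(u,\theta,w,b)_t}_{L^2}^2\Bigr\}\dd t\le C.
\end{multline}
For every $2<p\le\infty$,
\begin{equation}\label{eq:maindec}
\lim_{t\to\infty}\Bigl\{\norm{(v-1,u,\theta-1,w,b)(t)}_{L^p}
+\norm{(v,u,\theta,w,b)_x(t)}_{L^2}\Bigr\}=0.
\end{equation}
\end{theorem}

Since \eqref{eq:range} implies \eqref{eq:low} and \eqref{eq:high} for power
laws, it suffices to prove the general statement.

\begin{corollary}\label{cor}
Assume \eqref{eq:init} and \eqref{eq:power}, with exponents satisfying
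\eqref{eq:high}; for instance, $0<\gamma=\beta<2$. If
$\inf_{\Omega\times[0,T_*)}\theta>0$, then $T_*=\infty$ and
\eqref{eq:mainvt}--\eqref{eq:maindec} hold.
\end{corollary}

\begin{remark}
The range \eqref{eq:range} contains $0<\gamma=\beta\le\frac12$, as well as
$\beta=0$, $0<\gamma\le\frac13$. In particular, the one-dimensional
Navier--Stokes equations of a hard-sphere gas have a global, asymptotically
stable solution for all data in \eqref{eq:init}. There is no restriction on the
Prandtl number or the adiabatic exponent. The theorem also covers
$\mu=\mu_0(1+\theta)^\gamma$, $\kappa=\widetilde\kappa(1+\theta)^\gamma$ for all
$0<\gamma<2$.
\end{remark}

\begin{remark}
We do not reach all exponents. For the power laws with $\gamma=\beta>\frac12$,
which include Maxwell molecules, we have only Corollary~\ref{cor} (when
$\gamma<2$), and global existence remains open. The reason is that the mean free
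path in the mass coordinate, which is of order $\mu/\sqrt\theta$, then tends to
zero with $\theta$. Outside \eqref{eq:range}, in particular for
$\beta\ge3\gamma$, the small-$\gamma$ theorem of \cite{LiLiu} is not superseded.
Also, our constants depend on the data through the modulus of integrability of
one function (see \eqref{eq:fstar}); we do not claim that they depend only on
norms of the data.
\end{remark}

We now describe the proof. With $\tau=\mu u_x/v-P$ we have
\[
(\log v)_t=\frac\tau\mu+\frac P\mu .
\]
The difficulty is to control $\int\tau/\mu\dd t$ along a single particle path.
Dividing \eqref{eq:mom} by $\mu$, as in \cite{LiLiu,WZ}, produces the term
$u\mu_t/\mu^2$, for which the entropy gives no bound. Instead we pair two
different particles $x,y$, through a truncation $\Psi$ of
$(u(y)-u(x))/\mu(\theta(x))$. It satisfies a balance law in the $(x,y)$-plane.
The fluxes equal $\pm\tau/\mu$ on the diagonal, and the source is quadratic in
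the stress and the first derivatives.

We integrate this balance law over a segment that joins a fixed point off the
diagonal to $(x,x)$. With the right normalization, the fixed endpoint contributes
an \emph{affine} function of $x$; see \eqref{eq:key}. Second differences of
$\int\tau/\mu\dd t$ are therefore controlled by the local dissipation. The term
$P/\mu$ damps the concave part of $\log v$, by Jensen's inequality. Hence
$\log v$ is almost convex on small scales, uniformly in time. Together with the
local $L^1$ bound for $\log v$, this gives a uniform modulus of continuity, and
then two-sided bounds for $v$. The same balance law, integrated over $\{x<y\}$,
supplies the weighted dissipation estimate needed at high temperatures.
Two-particle functionals are familiar from kinetic and dispersive equations
\cite{Bony,PV}. We have not seen the identity \eqref{eq:key} elsewhere.

The upper bound for $\theta$ also needs a new argument, because $\mu_t$ is not
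small. Let $M=\max\theta$. We show that $\{\theta\ge3M/4\}$ has exponentially
small measure, so that
\[
\log\sup_t\norm{\theta_x}_{L^2}\ge cM^{1-|\beta-\gamma|}-C.
\]
On the other hand, $u$ is H\"older continuous with exponent $cM^{-\gamma/2}$, and
this leads to $\log\sup_t\norm{\theta_x}_{L^2}\le CM^{\gamma/2}\log M$. By
\eqref{eq:high}, the two inequalities bound $M$.

Section~\ref{sec:basic} collects consequences of the entropy identity.
Section~\ref{sec:v} contains the two-point identity, the bounds for $v$, and the
lower bound for $\theta$. The upper bound for $\theta$ and the derivative
estimates are in Section~\ref{sec:high}, and Section~\ref{sec:final} concludes
the proof.

\section{Basic estimates}\label{sec:basic}

From now on we assume \eqref{eq:general}, \eqref{eq:low}, and \eqref{eq:high},
and we fix $T<T_*$. The constants $c,C$ never depend on $T$. We write
$\norm\cdot$ and $\norm\cdot_\infty$ for the spatial $L^2$ and $L^\infty$ norms.
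Set
\[
\ell=\log v,\quad\tau=\frac{\mu u_x}{v}-P,\quad q=\frac{\kappa\theta_x}{v},\quad
H=\frac{\lambda|w_x|^2+\nu|b_x|^2}{v},\quad N=\frac P\mu .
\]
Then
\begin{equation}\label{eq:sys}
\ell_t=\frac\tau\mu+N,\qquad u_t=\tau_x-b\cdot b_x,\qquad
c_v\theta_t=q_x+\tau u_x+H.
\end{equation}
On the half-line we extend $u$ oddly and $v,\theta,w,b$ evenly. Since $u=q=0$ at
$x=0$, the equations \eqref{eq:mass} and \eqref{eq:sys} then hold on $\R$, with
$\tau,q\in L^2(0,T;H^1_{\rm loc})$. Spatial integrals are taken over $\R$ unless
indicated otherwise.

Define
\[
D_\theta=\frac{\kappa\theta_x^2}{v\theta^2},\qquad
D=\frac{\mu u_x^2}{v\theta}+D_\theta+\frac H\theta,\qquad
\cT=\frac{v\tau^2}{\mu\theta}+D_\theta+\frac H\theta .
\]
Because $vP^2/(\mu\theta)=RN$, we have
\begin{equation}\label{eq:TDN}
\cT\le C(D+N),\qquad N\le C(D+\cT).
\end{equation}
By \eqref{eq:high}, $\gamma>0$ and $|\beta-\gamma|<\min\{1,2\gamma\}$. We can
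therefore fix $\alpha\in(0,1)$ with
\begin{equation}\label{eq:alpha}
\alpha>1-\gamma,\qquad\alpha\ge1-2\gamma+|\beta-\gamma|,\qquad
2\alpha\ge1+|\beta-\gamma|.
\end{equation}
Condition \eqref{eq:low} is equivalent to $2\gamma_-+|\beta_--\gamma_-|\le1$.
Together with \eqref{eq:alpha}, this gives
\begin{equation}\label{eq:varpi}
\varpi(\theta):=\frac{\sqrt\theta}{\mu}
\Bigl(\sqrt{\frac\mu\kappa}+\sqrt{\frac\kappa\mu}\Bigr)\le C(1+\theta)^{\alpha/2}
\qquad(\theta>0).
\end{equation}

The next two lemmas are standard; compare \cite[Section 2]{LiLiu}. Let
$\Phi(z)=z-\log z-1$.

\begin{lemma}\label{l:ent}
We have
\begin{equation}\label{eq:ent}
\sup_{t\le T}\int\bigl\{u^2+|w|^2+v|b|^2+\Phi(v)+\Phi(\theta)\bigr\}\dd x
+\int_0^T\!\!\int D\dd x\dd t\le C.
\end{equation}
For $t\le T$ and every interval $I$ of unit length,
\begin{gather}
c\le\int_Iv\dd x\le C,\qquad c\le\int_I\theta\dd x\le C,\qquad
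\int_I|\ell|\dd x\le C,\label{eq:cell}\\
\int_{\{\theta>2\}\cup\{v>2\}}(1+v+\theta)\dd x\le C.\label{eq:tails}
\end{gather}
\end{lemma}

\begin{proof}
Test \eqref{eq:mass}--\eqref{eq:temp} on $\Omega$ with $R(1-1/v)$, $u$, $w$, $b$,
and $1-1/\theta$. By \eqref{eq:bc} there are no boundary terms, so
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Bigl\{\frac{u^2+|w|^2+v|b|^2}{2}
+R\Phi(v)+c_v\Phi(\theta)\Bigr\}\dd x+\int_\Omega D\dd x=0.
\]
This is \eqref{eq:ent}. The other bounds follow from Jensen's inequality, from
$z+|\log z|\le C(1+\Phi(z))$, and from $\Phi(z)\ge c$ for $z>2$.
\end{proof}

\begin{lemma}\label{l:good}
There are a constant $K\ge8$ and a set $\cB\subset[0,T_*)$ with $|\cB|\le C$ such
that
\begin{equation}\label{eq:good}
K^{-1}\le\theta\le K,\qquad|b|\le C\qquad\text{for }t\notin\cB.
\end{equation}
Moreover, for all $t\le T$,
\begin{equation}\label{eq:sup}
1\le\norm\theta_\infty^{\alpha+\beta}\le C+C\int(1+\theta)^\alpha D_\theta\dd x.
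\end{equation}
\end{lemma}

\begin{proof}
Let $\cB=\{t:\int D\dd x>\delta_0\}$; its measure is at most $C/\delta_0$. By
\eqref{eq:cell}, each unit interval $I$ contains a point where
$c\le\theta\le C$. The strictly increasing function
$\int_1^\theta\sqrt{\kappa(z)}\,z^{-1}\dd z$ has oscillation at most
$\int_I\sqrt{vD_\theta}\dd x$ on $I$. For $t\notin\cB$ this is at most
$C\sqrt{\delta_0}$, which gives the bounds for $\theta$ if $\delta_0$ is small.
Next, $I$ contains a point where $|b|^2\le\int_Iv|b|^2/\int_Iv\le C$, and
$\int_I|b_x|\le C\int_I\sqrt{v\theta D}\le C$ for $t\notin\cB$. Finally, the
derivative of $(\theta^{(\alpha+\beta)/2}-1)_+$ is bounded by
$C\sqrt{v(1+\theta)^\alpha D_\theta}$. The Cauchy--Schwarz inequality on $I$ now
gives the upper bound in \eqref{eq:sup}. The lower bound holds because
$\theta\to1$ at infinity.
\end{proof}

\section{Uniform bounds for the specific volume and a lower bound for the
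temperature}\label{sec:v}

\subsection{Auxiliary estimates}

Put
\[
\cQ=\varpi^2(\cT+v|b|^2),\qquad\cW=D+\cQ.
\]
In expressions involving two points $x,y$, plain symbols are evaluated at $(x,t)$
and symbols with a tilde at $(y,t)$. Fix $\chi\in C_c^\infty(-\frac12,\frac12)$
with $0\le\chi\le1$ and $\chi=1$ near $0$.

\begin{lemma}\label{l:two}
Let $h\in C^\infty(0,\infty)$ and $0<\delta\le1$. Define
\begin{gather*}
\Psi(x,y,t)=h(\theta)(\tilde u-u)\,
\chi\Bigl(\frac{\tilde u-u}{\sqrt\theta}\Bigr)\,
\chi\Bigl(\frac1\delta\log\frac{\tilde\theta}{\theta}\Bigr),\\
\mathcal A(x,y,t)=\delta^{-2}\mu\bigl(|h|+\theta|h'|+\theta^2|h''|\bigr)
\one_{\{|\log(\tilde\theta/\theta)|\le\delta/2\}}.
\end{gather*}
Then $|\Psi|\le|h|\sqrt\theta$, and
\begin{equation}\label{eq:balance}
\Psi_t=\cF_x+\cG_y+\cS,\qquad\cG(x,x,t)=-\cF(x,x,t)=h(\theta)\tau,
\end{equation}
where, with $C$ independent of $h$ and $\delta$,
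\begin{gather}
|\cS|\le C\mathcal A\Bigl(\sqrt{\cQ D}+\sqrt{\tilde{\cQ}\tilde D}\Bigr),
\label{eq:S}\\
|\cF_y|\le C\mathcal A\sqrt{\tilde v/v}\,\sqrt{\cQ\tilde D},\qquad
|\cG_x|\le C\mathcal A\sqrt{v/\tilde v}\,\sqrt{\tilde{\cQ}D}.\label{eq:cross}
\end{gather}
\end{lemma}

\begin{proof}
Regard $\Psi$ as a smooth function of $(u,\theta,\tilde u,\tilde\theta)$, and set
\[
\cF=\Psi_u\tau+c_v^{-1}\Psi_\theta q,\qquad
\cG=\Psi_{\tilde u}\tilde\tau+c_v^{-1}\Psi_{\tilde\theta}\tilde q.
\]
For $x=y$ we have $\Psi_{\tilde u}=-\Psi_u=h$ and
$\Psi_\theta=\Psi_{\tilde\theta}=0$. By \eqref{eq:sys}, the identity
\eqref{eq:balance} holds with $\cS=\cS_1+\cS_2$, where
\[
\cS_1=-\tau(\Psi_{uu}u_x+\Psi_{u\theta}\theta_x)
-\frac q{c_v}(\Psi_{u\theta}u_x+\Psi_{\theta\theta}\theta_x)
-\Psi_u\,b\cdot b_x+\frac{\Psi_\theta}{c_v}(\tau u_x+H)
\]
and $\cS_2$ is the same expression in the variables with a tilde.

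On the support of $\Psi$ we have $|\tilde u-u|\le\sqrt\theta$ and
$\theta/2\le\tilde\theta\le2\theta$, so the coefficients at $x$ and $y$ are
comparable. A derivative of $\Psi$ of order $i$ in $(u,\tilde u)$ and order $j$
in $(\theta,\tilde\theta)$, with $i+j\le2$, is bounded by
\[
C\mathcal A\,\frac{\sqrt\theta}{\mu}\,\theta^{-i/2-j}.
\]
The definitions of $\cT$ and $D$ give
\[
\frac{|\tau|}{\sqrt\theta}\le\sqrt{\frac{\mu\cT}{v}},\qquad
\frac{|q|}{\theta}\le\sqrt{\frac{\kappa\cT}{v}},\qquad
\frac{|u_x|}{\sqrt\theta}\le\sqrt{\frac{vD}{\mu}},\qquad
\frac{|\theta_x|}{\theta}\le\sqrt{\frac{vD}{\kappa}},
\]
and also $H/\theta\le\sqrt{\cT D}$ and
$|b\cdot b_x|/\sqrt\theta\le C\sqrt{v|b|^2D}$. Hence every term of $\cS_1$ is at
most $C\mathcal A\varpi\sqrt{(\cT+v|b|^2)D}$, which proves \eqref{eq:S}. Finally,
\[
\cF_y=\tau(\Psi_{u\tilde u}\tilde u_y+\Psi_{u\tilde\theta}\tilde\theta_y)
+\frac q{c_v}(\Psi_{\theta\tilde u}\tilde u_y
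+\Psi_{\theta\tilde\theta}\tilde\theta_y),
\]
and similarly for $\cG_x$. The same bounds yield \eqref{eq:cross}.
\end{proof}

The first application improves the entropy estimate at high temperatures. It uses
no pointwise bound for $v$.

\begin{proposition}\label{p:hot}
Let $\Gamma=D+\theta^\alpha\cT\one_{\{\theta>2K\}}$. Then
\begin{equation}\label{eq:Gamma}
\int_0^{T_*}\!\!\int\Gamma\dd x\dd t
+\int_{\cB}\norm\theta_\infty^{\alpha+\beta}\dd t\le C.
\end{equation}
\end{proposition}

\begin{proof}
For $K\le k\le2K$ let
$X(k)=\int_0^T\!\int_{\{\theta>k\}}\theta^\alpha\cT\dd x\dd t$, which is finite
because $T<T_*$. By \eqref{eq:sup} and \eqref{eq:ent},
\begin{equation}\label{eq:supX}
\int_{\cB\cap(0,T)}\norm\theta_\infty^{\alpha+\beta}\dd t\le C(1+X(k)).
\end{equation}
The set $\{\theta>k\}$ is empty for $t\notin\cB$, and $\int v|b|^2\dd x\le C$.
Hence \eqref{eq:varpi} and \eqref{eq:supX} give
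\begin{equation}\label{eq:QX}
\int_0^T\!\!\int_{\{\theta>k\}}\cQ\dd x\dd t\le C(1+X(k)).
\end{equation}

Let $K\le k<k'\le2K$ and $\delta=\frac12\log(k'/k)$. Choose a smooth
nondecreasing function $\zeta$ with $\zeta=0$ on $(0,k\mathrm e^\delta]$,
$\zeta=1$ on $[k',\infty)$, and $\delta|\zeta'|+\delta^2|\zeta''|\le C$. Put
$h=\zeta\theta^\alpha/\mu$. We test the last equation of \eqref{eq:sys} with
$\zeta(\theta)\theta^{\alpha-1}$ and use $u_x=(v\tau+R\theta)/\mu$. This gives
\begin{multline*}
\int\zeta\theta^\alpha\Bigl\{\frac{v\tau^2}{\mu\theta}+(1-\alpha)D_\theta
+\frac H\theta\Bigr\}\dd x\\
=c_v\frac{\mathrm d}{\mathrm dt}\int\!\!\int_0^\theta\zeta(z)z^{\alpha-1}\dd z\dd x
+\int\zeta'\theta^{\alpha+1}D_\theta\dd x-R\int h\tau\dd x.
\end{multline*}
By \eqref{eq:ent} and \eqref{eq:tails},
\begin{equation}\label{eq:X1}
X(k')\le C\delta^{-1}+C\Bigl|\int_0^T\!\!\int h\tau\dd x\dd t\Bigr|.
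\end{equation}

Apply Lemma~\ref{l:two} with this $h$ and $\delta$. Both $\Psi$ and $\mathcal A$
vanish unless $\theta,\tilde\theta>k$ and $\theta/2\le\tilde\theta\le2\theta$.
This set is bounded in $(x,y)$ for $t\le T$, and on it
$\mathcal A\le C\delta^{-4}\theta^\alpha$. By \eqref{eq:tails}, its section at
fixed $x$ has measure at most $C/\theta$, and its section at fixed $y$ has
measure at most $C/\tilde\theta$. Consequently,
\[
\iint|\Psi|\dd x\dd y\le C\int_{\{\theta>k\}}\theta^{\alpha-1/2}\dd x\le C,\qquad
\iint|\cS|\dd x\dd y\le C\delta^{-4}\int_{\{\theta>k\}}\sqrt{\cQ D}\dd x.
\]
Integration of \eqref{eq:balance} over $\{x<y\}$ gives
\[
\frac{\mathrm d}{\mathrm dt}\iint_{x<y}\Psi\dd x\dd y
=-2\int h\tau\dd x+\iint_{x<y}\cS\dd x\dd y.
\]
Combining this with \eqref{eq:QX}, \eqref{eq:X1}, and \eqref{eq:ent}, we obtain
\[
X(k')\le C(k'-k)^{-4}(1+X(k))^{1/2}.
\]
Thus $Y_j=1+X(K+2^{-j}K)$ satisfies $Y_j\le C16^jY_{j+1}^{1/2}$ for $j\ge0$.
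Since $Y_j\le1+X(K)<\infty$, iteration yields
\[
Y_0\le\prod_{j\ge0}(C16^j)^{2^{-j}}\le C.
\]
Now use \eqref{eq:supX} and let $T\to T_*$.
\end{proof}

The next lemma shows that rarefied regions do not persist. It is needed only for
the magnetic force.

\begin{lemma}\label{l:vac}
There is $V\ge2$ such that
$\int_0^{T_*}\!\int_{\{v>4V\}}v\dd x\dd t\le C$.
\end{lemma}

\begin{proof}
Let $\Theta(v)=(\sqrt v-\sqrt V)_+^2$, so that $\Theta/v=(\Theta')^2$ and
$0\le\Theta'\le1$. For $I_j=[j,j+1]$ define
\[
L_j=\int_{I_j}\Theta(v)\dd x,\qquad
J_j=\int_{I_j}\!\int_{I_j}\Theta(v(x))\,v(y)\int_y^xu\dd z\dd x\dd y.
\]
Only finitely many of these are nonzero on $[0,T]$. By Lemma~\ref{l:ent},
$\sum|J_j|\le C\sum L_j\le C$. We differentiate $J_j$, using
\[
\partial_t\int_y^xu\dd z=\tau(x)-\tau(y)-\int_y^xb\cdot b_z\dd z,\qquad
-v\tau=R\theta-\mu u_x.
\]
With $U=(1+\mu)|u_x|+|b||b_x|$, Lemma~\ref{l:ent} gives
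\begin{equation}\label{eq:Jj}
J_j'\ge c_0L_j-C\int_{I_j}\Theta P\dd x-C\int_{I_j}\Theta'U\dd x
-CL_j\int_{I_j}U\dd x,
\end{equation}
where $c_0>0$ and $C$ do not depend on $V$.

If $t\notin\cB$, then $\Theta P\le RK\Theta/V$ and $U\le C\sqrt{vD}$. The last
two terms in \eqref{eq:Jj} are then at most $C(L_j\int_{I_j}D)^{1/2}$ in absolute
value. Fixing $V$ large, we get
\[
\sum J_j'\ge\frac{c_0}2\sum L_j-C\int D\dd x\qquad(t\notin\cB).
\]

Now let $t\in\cB$. Where $\theta\le2K$, we have $U\le C\sqrt{vD}\,(1+|b|)$,
because $\gamma_-\le1$. Where $\theta>2K$, we have $\mu\ge c$ and
\begin{align*}
\mu|u_x|&\le R\theta+\sqrt{v\mu\theta\cT}
\le R\theta+\theta^\alpha\cT+Cv\theta^{1+\gamma-\alpha},\\
|b||b_x|&\le\theta^\alpha\cT+C\theta^{1-\alpha}v|b|^2.
\end{align*}
By the last condition in \eqref{eq:alpha}, in both cases
\[
U\le C\Gamma+C\theta+C\norm\theta_\infty^{\alpha+\beta}v(1+|b|^2).
\]
Since $\Theta$ and $\Theta'$ vanish for $v\le2$, and $\Theta P\le R\theta$,
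Lemma~\ref{l:ent} and \eqref{eq:Jj} yield
\[
\sum J_j'\ge c_0\sum L_j-C\int\Gamma\dd x-C\norm\theta_\infty^{\alpha+\beta}
\qquad(t\in\cB).
\]
Integrating in time and using \eqref{eq:Gamma}, we find
$\int_0^T\sum L_j\dd t\le C$. It remains to note that $v\le4\Theta(v)$ for
$v>4V$.
\end{proof}

We summarize these estimates as
\begin{equation}\label{eq:Xi}
\cW\le\Xi+CN,\qquad\Xi\ge0,\qquad\int_0^{T_*}\!\!\int\Xi\dd x\dd t<\infty,
\end{equation}
where
\[
\Xi=C\bigl\{\Gamma+\one_{\cB}(t)\norm\theta_\infty^\alpha v|b|^2
+v\one_{\{v>4V\}}\bigr\}.
\]
Indeed, $\varpi^2\cT\le C(\Gamma+N)$ by \eqref{eq:TDN} and \eqref{eq:varpi}. The
term $\varpi^2v|b|^2$ is bounded by $\Xi$ if $t\in\cB$ or $v>4V$. In the
remaining case it is at most $C\le CN$, by \eqref{eq:good}. In particular,
\begin{equation}\label{eq:fstar}
f_*(x):=|v_{0x}(x)|^2+\int_0^{T_*}\Xi(x,t)\dd t
\qquad\text{belongs to }L^1(\R).
\end{equation}

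\subsection{Almost convexity and pointwise bounds}

For a small $m>0$ to be chosen, we temporarily assume
\begin{equation}\label{eq:boot}
|\ell(x,t)-\ell(y,t)|\le1\qquad\text{for }|x-y|\le m,\quad0\le t\le T.
\end{equation}
The function $f_*$ and all constants obtained so far are independent of $m$. Set
$\varsigma=\min\{1,\frac12+\gamma\}>\frac12$.

\begin{proposition}\label{p:convex}
There are $m_0>0$ and $C$, independent of $m$ and $T$, with the following
property. Suppose that \eqref{eq:boot} holds with $m\le m_0$. Let $z\in\R$,
$x_1,x_2\in[z-m,z+m]$, $0\le\vartheta\le1$, and
$x_0=\vartheta x_1+(1-\vartheta)x_2$. Then, for $t\le T$,
\begin{equation}\label{eq:convex}
\ell(x_0,t)\le\vartheta\ell(x_1,t)+(1-\vartheta)\ell(x_2,t)+Cm^\varsigma
+C\int_{z-2m}^{z+2m}f_*\dd x.
\end{equation}
\end{proposition}

\begin{proof}
Let $I=[z-2m,z+2m]$. By \eqref{eq:boot}, at each time any two values of $v$ on
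$I$ have ratio at most $\mathrm e^4$.

\emph{Step 1: the stress.} Apply Lemma~\ref{l:two} with $h=1/\mu$ and $\delta=1$.
By \eqref{eq:general}, $\mathcal A\le C$. Therefore
\begin{equation}\label{eq:errors}
|\cS|+|\cF_y|+|\cG_x|\le C(\cW+\tilde{\cW})\qquad\text{on }I\times I.
\end{equation}
For $x\in[z-m,z+m]$ put
\[
p_1=x-z+2m\in[m,3m],\qquad p_2=x-z-2m\in[-3m,-m].
\]
The segment $\pi(r)=(z-2m+rp_1,\,z+2m+rp_2)$, $0\le r\le1$, lies in $I\times I$.
It ends at $(x,x)$, and its starting point $\pi(0)$ does not depend on $x$.
Define
\[
\cM(x,t)=\frac{p_1p_2}{4m}\int_0^1\Psi(\pi(r),t)\dd r.
\]
Along the segment, $\frac{\mathrm d}{\mathrm dr}=p_1\partial_x+p_2\partial_y$.
Hence \eqref{eq:balance} becomes
\[
p_1p_2\Psi_t=\frac{\mathrm d}{\mathrm dr}(p_2\cF+p_1\cG)
+p_1p_2\cS-p_2^2\cF_y-p_1^2\cG_x.
\]
At $r=1$ we have $p_2\cF+p_1\cG=(p_1-p_2)\tau/\mu=4m\tau/\mu$. Integration in $r$
gives
\begin{equation}\label{eq:key}
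\frac\tau\mu(x,t)=\cM_t(x,t)
+\frac{p_2\cF(\pi(0),t)+p_1\cG(\pi(0),t)}{4m}+\mathcal E(x,t).
\end{equation}
The middle term on the right is affine in $x$. By \eqref{eq:errors} and
$m\le|p_i|\le3m$,
\begin{equation}\label{eq:E}
|\mathcal E(x,t)|\le C\int_I\cW\dd y.
\end{equation}
Since $\gamma_-\le\frac12$, we have $\sqrt\theta/\mu\le C(1+\theta^{1-\varsigma})$.
H\"older's inequality and \eqref{eq:cell} give
\begin{equation}\label{eq:M}
|\cM(x,t)|\le C\int_I\frac{\sqrt\theta}{\mu}\dd y\le Cm^\varsigma.
\end{equation}

\emph{Step 2: the pressure.} Write $N=g/v$ with $g=R\theta/\mu$. We have
$D_\theta\le\min\{D,\cT\}$, so \eqref{eq:TDN} implies $ND_\theta\le C\cT D$.
Hence
\[
\frac{|g_x|}{v}\le CN\frac{|\theta_x|}{\theta}
\le C\sqrt{\frac{\theta}{\mu\kappa}}\sqrt{ND_\theta}
\le C\varpi\sqrt{\cT D}\le C\cW.
\]
With $N_0=N(x_0,t)$, it follows that
\begin{equation}\label{eq:Ncomp}
\bigl|N(x)-N_0\,\mathrm e^{\ell(x_0)-\ell(x)}\bigr|
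=\frac{|g(x)-g(x_0)|}{v(x)}\le C\int_I\cW\dd y\qquad(x\in I).
\end{equation}
Inserting this into \eqref{eq:Xi} gives
$\int_I\cW\le\int_I\Xi+CmN_0+Cm\int_I\cW$. So, for $m_0$ small,
\begin{equation}\label{eq:Wloc}
\int_I\cW\dd y\le2\int_I\Xi\dd y+CmN_0.
\end{equation}

\emph{Step 3: the second difference.} Let
$\Delta f=f(x_0)-\vartheta f(x_1)-(1-\vartheta)f(x_2)$ and $d(t)=\Delta\ell$. By
\eqref{eq:Ncomp} and the convexity of the exponential,
\[
\Delta N\le N_0(1-\mathrm e^{d})+C\int_I\cW\dd y\le-N_0d+C\int_I\cW\dd y.
\]
Apply $\Delta$ to $\ell_t=\tau/\mu+N$. The affine term in \eqref{eq:key} drops
out, and \eqref{eq:E} and \eqref{eq:Wloc} yield
\begin{equation}\label{eq:ode}
(d-\Delta\cM)'\le-N_0(d-C_1m)+C\int_I\Xi\dd y.
\end{equation}
Put $d_*=\max\{C_1m,d(0)\}$. Then
$d_*\le Cm+C\int_I|v_{0x}|\le Cm+C\int_If_*$. Suppose that $d(t)>d_*$, and let
$s<t$ be the last time at which $d=d_*$. On $(s,t)$ the first term on the right
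of \eqref{eq:ode} is negative. By \eqref{eq:M},
\[
d(t)\le d_*+Cm^\varsigma+C\int_If_*\dd y.
\]
This proves \eqref{eq:convex}.
\end{proof}

\begin{proposition}\label{p:v}
We have $c\le v\le C$ on $\R\times[0,T_*)$.
\end{proposition}

\begin{proof}
Fix $\varsigma'\in(\frac12,\varsigma)$ and set $n=\lceil m^{-\varsigma'}\rceil$.
As $m\to0$,
\[
nm^\varsigma\to0,\qquad nm\to0,\qquad n^2m\to\infty.
\]
Assume \eqref{eq:boot} with $m$ small, and fix $x\in\R$ and $t\le T$. Write
$\ell_i=\ell(x+im,t)$ and $s_i=\ell_{i+1}-\ell_i$. By \eqref{eq:convex} with
$\vartheta=\frac12$,
\[
s_{i-1}-s_i\le Cm^\varsigma+C\int_{x+(i-2)m}^{x+(i+2)m}f_*\dd y.
\]
These intervals have bounded overlap. Hence $s_i\ge s_0-\varepsilon_m$ for
$0\le i\le2n$, where
\[
\varepsilon_m=Cnm^\varsigma+C\sup_{y\in\R}\int_y^{y+6nm}f_*.
\]
By \eqref{eq:fstar}, $\varepsilon_m\to0$ as $m\to0$. Using \eqref{eq:boot} and
\eqref{eq:cell}, we get
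\[
n^2(s_0-\varepsilon_m)\le\sum_{i=0}^{n-1}(\ell_{i+n}-\ell_i)
\le\sum_{i=0}^{2n-1}|\ell_i|
\le\frac1m\int_x^{x+2nm}|\ell|\dd y+2n\le\frac Cm+2n.
\]
The same argument works to the left of $x$. Thus
\[
\ell(x\pm m,t)-\ell(x,t)\le\varepsilon_m':=\varepsilon_m+\frac C{n^2m}+\frac2n.
\]
Now apply \eqref{eq:convex} with $z=x_1=x$ and $x_2=x\pm m$. This gives
\[
\ell(y,t)-\ell(x,t)\le\varepsilon_m+\varepsilon_m'\qquad(|x-y|\le m).
\]
The roles of $x$ and $y$ may be exchanged, and the right side does not depend
on $T$.

Fix $m$ so small that $\varepsilon_m+\varepsilon_m'\le\frac12$, and that the left
side of \eqref{eq:boot} is at most $\frac12$ at $t=0$. We have shown that
\eqref{eq:boot} implies the same inequality with $\frac12$ in place of $1$. Since
$\ell\in C([0,T];L^\infty)$ for each $T<T_*$, it follows that \eqref{eq:boot}
holds on all of $[0,T_*)$. Together with \eqref{eq:cell}, this gives
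$|\ell|\le1+C/m$.
\end{proof}

For the lower bound of $\theta$ we start from a nearby time outside $\cB$, as in
\cite{LiLiu,WZ}.

\begin{proposition}\label{p:tlow}
We have $\theta\ge c$ on $\R\times[0,T_*)$.
\end{proposition}

\begin{proof}
Where $\theta\le1$, Proposition~\ref{p:v} and $\gamma_-\le1$ give
\[
c_v\theta_t-q_x\ge\tau u_x\ge-\frac{R^2\theta^2}{4\mu v}\ge-c_vC_0\theta.
\]
For $s\le t$ let
$\underline\theta(t)=\min\{\frac12,\inf\theta(\cdot,s)\}\mathrm e^{-C_0(t-s)}$.
Testing with $(\underline\theta-\theta)_+$ shows that
$\theta\ge\underline\theta$. For every $t$ there is $s\in[0,t]$ with
$t-s\le|\cB|+1$ and either $s=0$ or $s\notin\cB$. The claim follows from
\eqref{eq:init} and \eqref{eq:good}.
\end{proof}

\section{Uniform estimates for higher derivatives}\label{sec:high}

We now know that $c\le v\le C$ and $\theta\ge c$. Hence $\mu\asymp\theta^\gamma$
and $\kappa\asymp\theta^\beta$ along the solution, and both are bounded below.
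The derivative of $\theta^{(1+\alpha+\beta)/2}$ is at most
$C\sqrt{\theta\Gamma}$. Integrating over a unit interval and using
\eqref{eq:cell} and \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:sup2}
\int_{\cB}\norm\theta_\infty^{1+\alpha+\beta}\dd t\le C.
\end{equation}

The transverse estimate in the next lemma is that of \cite[Lemma 4.2]{LiLiu}; we
include a short proof.

\begin{lemma}\label{l:trans}
Let $r=w_x/v$ and $s=b_x/v$. Then
\begin{gather}
\int_0^T\!\!\int(\mu u_x^2+|w_x|^2+|b_x|^2)\dd x\dd t\le C,\label{eq:diss}\\
\sup_{t\le T}\norm{(w,b)}_{H^1}^2
+\int_0^T\norm{(r_x,s_x,w_t,b_t)}_{L^2(\Omega)}^2\dd t\le C.\label{eq:wb}
\end{gather}
Consequently,
\begin{equation}\label{eq:H}
|b|\le C,\qquad\sup_{t\le T}\int H\dd x+\int_0^T\!\!\int H^2\dd x\dd t\le C.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{eq:temp} with $G=(1-K/\theta)_+$. The conduction term is at most
$K\int D\dd x$. The pressure term satisfies
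\[
GP|u_x|\le\frac{G\mu u_x^2}{2v}+C\theta^2\one_{\{\theta>K\}},\qquad
\int_{\{\theta>K\}}\theta^2\dd x\le C\one_{\cB}\norm\theta_\infty.
\]
By Lemma~\ref{l:ent} and \eqref{eq:sup2}, this proves \eqref{eq:diss} on
$\{\theta>2K\}$. On the complement, use \eqref{eq:ent}.

In the rest of this proof, integrals and norms are over $\Omega$. We have
$w_t=\lambda r_x+vs$ and $vb_t=\nu s_x+vr-u_xb$. Let
$Y=\frac12\int v(|r|^2+|s|^2)\dd x$. By \eqref{eq:bc},
\begin{align*}
Y'+\int\Bigl(\lambda|r_x|^2+\frac{\nu|s_x|^2}{v}\Bigr)\dd x
={}&-\int\Bigl\{vs\cdot r_x+\Bigl(r-\frac{u_xb}{v}\Bigr)\cdot s_x\Bigr\}\dd x\\
&-\frac12\int u_x(|r|^2+|s|^2)\dd x.
\end{align*}
We use $\norm b_\infty^2\le C(1+Y)$ and
\[
\int|u_x||r|^2\dd x\le\norm{u_x}^2\norm r^2+\norm r_\infty^2
\le\norm{u_x}^2\norm r^2+2\norm r\norm{r_x},
\]
together with the same bound for $s$. This gives
\[
Y'+c\norm{(r_x,s_x)}^2\le CY+C\norm{u_x}^2(1+Y).
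\]
By \eqref{eq:diss}, the time integrals of $Y$ and $\norm{u_x}^2$ are bounded.
Gronwall's inequality and the equations now give \eqref{eq:wb}. Finally,
$\int_0^T\norm H_\infty\dd t\le C\int_0^T\norm{(r,s)}_{H^1}^2\dd t\le C$, and
\eqref{eq:H} follows.
\end{proof}

We write the momentum equation as
\begin{equation}\label{eq:sigma}
u_t=\sigma_x,\qquad\sigma=au_x-F,\qquad a=\frac\mu v,\qquad
F=P-R+\frac12|b|^2.
\end{equation}
Here $a\ge a_0>0$ and $|F|\le C\theta$.

\begin{lemma}\label{l:u}
We have $|u|\le C$ on $\R\times[0,T]$.
\end{lemma}

\begin{proof}
Let $\phi=\norm\theta_\infty^{2-\gamma}$, so that $F^2/\mu\le C\phi$; note that
$\gamma<2$. Outside $\cB$ we have $\phi\le C$. By \eqref{eq:sup2} and
$\alpha>1-\gamma$, we have $\norm\phi_{L^p(\cB)}\le C$ for some $p>1$.

For $k\ge k_0=1+\norm{u_0}_\infty$, set
\[
A(k)=\sup_{t\le T}|\{|u|>k\}|\le C,\qquad y(t)=\int(|u|-k)_+^2\dd x.
\]
We may assume $A=A(k)>0$. Test \eqref{eq:sigma} with
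$(|u|-k)_+\operatorname{sgn}u$, and use Poincar\'e's inequality
$y\le A^2\int_{\{|u|>k\}}u_x^2\dd x$. This gives $y'+cA^{-2}y\le CA\phi$, with
$y(0)=0$. By H\"older's inequality,
\[
y(t)\le CA\int_0^t\mathrm e^{-c(t-s)/A^2}\phi(s)\dd s\le CA^{1+2/p'}.
\]
Thus $(k'-k)^2A(k')\le CA(k)^{1+2/p'}$ for $k'>k\ge k_0$. By Stampacchia's
iteration lemma \cite[Lemme 4.1]{Stam}, this inequality and $A(k_0)\le C$ imply
$A(k_0+C)=0$.
\end{proof}

For the rest of this section, let $M=\max\{2,\max_{\R\times[0,T]}\theta\}$. All
constants, including those in expressions such as $M^C$, are independent of $M$.

\begin{lemma}\label{l:spike}
There is $M_1$ such that, if $M\ge M_1$, then
\begin{equation}\label{eq:lower}
\sup_{t\le T}\norm{\theta_x}^2\ge c\exp\bigl(cM^{1-|\beta-\gamma|}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=c_v\theta+u^2$ and $W=(Z-c_vM/2)_+$. By Lemma~\ref{l:u}, for large $M$ we
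have $W=0$ at $t=0$ and for $t\notin\cB$, and $M/4\le\theta\le M$ on $\{W>0\}$.
In particular, by \eqref{eq:tails} and \eqref{eq:H},
\begin{equation}\label{eq:Wsupp}
|\{W>0\}|\le\frac CM,\qquad\int_{\{W>0\}}(M^2+H)\dd x\le CM\one_{\cB}.
\end{equation}
From \eqref{eq:sys},
\[
Z_t=\Bigl(\frac{\kappa Z_x}{c_vv}+\mathcal R\Bigr)_x-\frac{\mu u_x^2}{v}+Pu_x+H
-2u\,b\cdot b_x,\qquad\mathcal R=2u\tau-\frac{2\kappa uu_x}{c_vv}.
\]
On $\{W>0\}$ we have
$\mathcal R^2/\kappa\le CM^{|\beta-\gamma|}\mu u_x^2+CM^2$. Testing with $W^p$,
$p\ge2$, we obtain, with constants independent of $p$,
\begin{multline*}
\frac1{p+1}\frac{\mathrm d}{\mathrm dt}\int W^{p+1}\dd x
+cp\int W^{p-1}W_x^2\dd x+c\int W^p\mu u_x^2\dd x\\
\le Cp\int W^{p-1}\bigl(M^{|\beta-\gamma|}\mu u_x^2+M^2\bigr)\dd x
+C\int W^p(M^2+H)\dd x.
\end{multline*}
Put $L=C_2pM^{|\beta-\gamma|}$, where $C_2\ge1$ is a large constant. Since
$LW^{p-1}\le W^p+L^p$, \eqref{eq:Wsupp} bounds the right side by
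\[
\frac C{C_2}\int(W^p+L^p)\mu u_x^2\dd x
+CM\one_{\cB}\bigl(\norm W_\infty^p+L^p\bigr).
\]
The Cauchy--Schwarz inequality and \eqref{eq:Wsupp} also give
\[
M\norm W_\infty^{p+1}\le Cp^2\int W^{p-1}W_x^2\dd x.
\]
If $\norm W_\infty\ge L\ge C_2p$, the term $CM\norm W_\infty^p$ is therefore
absorbed on the left for $C_2$ large. Otherwise it is at most $CML^p$. By
\eqref{eq:diss} and $|\cB|\le C$,
\[
\sup_{t\le T}\int W^{p+1}\dd x\le C(p+1)ML^p.
\]
Choose $p$ so that $\mathrm eL=c_vM/4$. Then $p=cM^{1-|\beta-\gamma|}\ge2$ for
large $M$. On $\{\theta\ge3M/4\}$ we have $W\ge\mathrm eL$, and hence
\[
|\{\theta\ge3M/4\}|\le C(p+1)\mathrm e^{-p}.
\]
At a time when $\theta$ attains the value $M$, we have
$M/4\le\norm{\theta_x}\,|\{\theta\ge3M/4\}|^{1/2}$. This proves
\eqref{eq:lower}.
\end{proof}

We next need a H\"older estimate with explicit dependence on the ellipticity
ratio. The barrier below is modelled on the self-similar solutions of
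Barenblatt's equation \cite{KPV}.

\begin{lemma}\label{l:holder}
There is $\omega\ge cM^{-\gamma/2}$ such that
\begin{equation}\label{eq:holder}
|u(x+\epsilon,t)-u(x,t)|\le M^C\epsilon^\omega
\qquad(x\in\R,\ 0<\epsilon\le1,\ t\le T).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_0\le a\le\Lambda:=CM^\gamma$, with $\Lambda\ge1$, and
$\norm F\le CM$. For $y\in\R$ set
\[
\rho=\sqrt{1+y^2},\qquad
\phi(y)=\int_{\rho/\sqrt\Lambda}^\infty\mathrm e^{-\xi^2/8}\dd\xi,\qquad
E=\Lambda^{-1/2}\mathrm e^{-\rho^2/(8\Lambda)}.
\]
Then $\phi\le C\Lambda^{1/2}E$, $\norm\phi\le C\Lambda^{1/4}$, and $\phi\ge c$ on
$[-1,1]$. For every $a\in[a_0,\Lambda]$,
\[
a\phi''+\frac y2\phi'
=E\Bigl(\frac{ay^2}{4\Lambda\rho}-\frac a{\rho^3}-\frac{y^2}{2\rho}\Bigr)
\le-E\Bigl(\frac{y^2}{4\rho}+\frac{a_0}{\rho^3}\Bigr)\le-\frac\omega2\phi,
\]
where $\omega=c\Lambda^{-1/2}\le\frac14$ and $c$ is small.

Fix $x$, $\epsilon$, and $t_0\in(0,T]$, and put $s_0=\min\{1,t_0\}$. Let $\psi$
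solve
\[
\psi_s=a(z,t_0-s)\psi_{zz}\quad(0<s<s_0),\qquad
\psi(z,0)=\Bigl(1-\frac{|z-x|}{\epsilon}\Bigr)_+.
\]
With $\varrho=\sqrt{s+\epsilon^2}$, the function
$C(\epsilon/\varrho)^\omega\phi((z-x)/\varrho)$ is a supersolution that dominates
$\psi$ at $s=0$. As $\psi\ge0$, comparison gives
\[
\norm{\psi(s)}\le C\Lambda^{1/4}\epsilon^\omega\varrho^{1/4}.
\]
Moreover,
\[
\frac{\mathrm d}{\mathrm ds}\norm{\psi_z}^2\le-2a_0\norm{\psi_{zz}}^2
\le-2a_0\frac{\norm{\psi_z}^4}{\norm\psi^2}.
\]
We integrate this inequality if $s\ge\epsilon^2$, and use
$\norm{\psi_z}^2\le2/\epsilon$ if $s\le\epsilon^2$. In both cases
$\norm{\psi_z(s)}\le C\Lambda^{1/4}\epsilon^\omega\varrho^{-3/4}$. Also,
\[
\int_s^{s'}\norm{\psi_{zz}}\le C(s'-s)^{1/2}\norm{\psi_z(s)}.
\]
Summing over $[0,\epsilon^2]$ and the dyadic intervals to its right, we get
\[
\int_0^{s_0}\norm{\psi_{zz}}\dd s\le C\Lambda^{1/4}\epsilon^\omega.
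\]

By \eqref{eq:sigma},
\[
\frac{\mathrm d}{\mathrm dt}\int u(z,t)\psi_z(z,t_0-t)\dd z
=\int F\psi_{zz}\dd z.
\]
We integrate this over $(t_0-s_0,t_0)$. The term at $t_0-s_0$ is at most
$C\norm{\psi_z(1)}$ if $t_0\ge1$, and at most $\norm{u_{0x}}\norm{\psi(t_0)}$ if
$t_0<1$. Hence
\[
\Bigl|\frac1\epsilon\int_{x-\epsilon}^xu(z,t_0)\dd z
-\frac1\epsilon\int_x^{x+\epsilon}u(z,t_0)\dd z\Bigr|
\le CM\Lambda^{1/4}\epsilon^\omega.
\]
This holds for all $x$ and all $\epsilon\le1$. By repeated bisection, the mean of
$u$ over an interval of length $\epsilon$ differs from the value at either
endpoint by at most $CM\Lambda^{1/4}\omega^{-1}\epsilon^\omega$. This proves
\eqref{eq:holder}.
\end{proof}

\begin{proposition}\label{p:tup}
We have $\theta\le C$ on $\R\times[0,T]$, and
\begin{equation}\label{eq:H1}
\mathcal N:=\sup_{t\le T}\norm{(u_x,\theta_x)}^2
+\int_0^T\norm{(u_t,\theta_t,q_x)}^2\dd t\le C.
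\end{equation}
\end{proposition}

\begin{proof}
Let $J=\int_0^T\!\int u_x^4\dd x\dd t$, which is finite by \eqref{eq:class}.
Testing \eqref{eq:temp} with $\kappa\theta_t$ and \eqref{eq:sigma} with $u_t$
gives
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int vq^2\dd x+c_v\int\kappa\theta_t^2\dd x
&=\int\{\kappa\theta_t(\tau u_x+H)+uqq_x\}\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int\Bigl(\frac a2u_x^2-Fu_x\Bigr)\dd x
+\int u_t^2\dd x
&=\int\Bigl(\frac{a_t}2u_x^2-F_tu_x\Bigr)\dd x.
\end{align*}
In the first identity we used $-\frac12\int u_xq^2=\int uqq_x$. We have
$q_x=c_v\theta_t-\tau u_x-H$ and
\[
|\tau u_x|\le M^C(u_x^2+|u_x|),\qquad
|a_t|+|F_t|\le M^C(|u_x|+|\theta_t|+|b_t|).
\]
Also, $\int_0^T\norm q^2\dd t\le M^C$ by \eqref{eq:ent}. We apply Young's
inequality and Lemmas~\ref{l:trans} and~\ref{l:u}, first to the temperature
identity and then to the velocity identity. This gives
\begin{equation}\label{eq:NJ}
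\mathcal N\le M^{C_3}(1+J).
\end{equation}

Let $\delta=M^{-C_4}$, with $C_4$ to be chosen. By Lemma~\ref{l:holder}, $u$
oscillates by at most $\delta$ on every interval of length
\[
r=\exp(-CM^{\gamma/2}\log M).
\]
Set $k_0=2\Lambda/r+2\sup|F|$, with $\Lambda$ as in that lemma. Fix $t$ and
$k\ge k_0$. On each component of $\{|\sigma|>k\}$, the derivative
$u_x=(\sigma+F)/a$ has one sign, and $|u_x|\ge k/(2\Lambda)\ge1/r$. The component
is therefore shorter than $r$, and so its length is at most $2\Lambda\delta/k$.
Poincar\'e's inequality for $\min\{(|\sigma|-k)_+,k\}$ on these components yields
\[
k^4\,|\{|\sigma|\ge2k\}|\le4\Lambda^2\delta^2
\int_{\{k<|\sigma|<2k\}}\sigma_x^2\dd x.
\]
We sum over $k=2^jk_0$, $j\ge0$. On $\{|\sigma|<2k_0\}$ we use $|u_x|\le Ck_0$.
Since $\sigma_x=u_t$, we obtain
\[
\int u_x^4\dd x\le Ck_0^2\norm{u_x}^2+C\Lambda^2\delta^2\norm{u_t}^2.
\]
By \eqref{eq:diss} and \eqref{eq:NJ}, a large fixed $C_4$ gives
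$J\le Ck_0^2+\frac12(1+J)$. Therefore
\begin{equation}\label{eq:upper}
\mathcal N\le\exp(CM^{\gamma/2}\log M).
\end{equation}
If $M\ge M_1$, then \eqref{eq:lower} and \eqref{eq:upper} imply
$M^{1-|\beta-\gamma|}\le CM^{\gamma/2}\log M$. By \eqref{eq:high}, $M\le C$. Now
\eqref{eq:H1} follows from \eqref{eq:upper}.
\end{proof}

\section{Large-time behavior and proof of the main theorem}\label{sec:final}

\begin{proposition}\label{p:full}
The estimate \eqref{eq:mainH1} holds on $[0,T]$, with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Both $v$ and $\theta$ now lie in a fixed compact subset of $(0,\infty)$. Hence
$N\ge c$, and \eqref{eq:ent} bounds $(v-1,\theta-1)$ in $L^\infty(0,T;L^2)$ and
$\theta_x$ in $L^2(0,T;L^2)$. Equation \eqref{eq:mom} can be written as
\[
\ell_{xt}+N\ell_x=\frac1\mu\Bigl(u_t+\frac{R\theta_x}{v}+b\cdot b_x\Bigr)
-\frac{\mu'}{\mu\kappa}\,qu_x.
\]
By \eqref{eq:H1}, $\norm{qu_x}\le C\norm q_\infty\le C\norm q_{H^1}$. So the
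right side is bounded in $L^2(0,T;L^2)$, by \eqref{eq:diss} and \eqref{eq:H1}.
Multiplying by $\ell_x$, we get
\[
\sup_{t\le T}\norm{v_x}^2
+\int_0^T\bigl(\norm{v_x}^2+\norm{\ell_{xt}}^2\bigr)\dd t\le C.
\]
Since $\ell_{xt}=(u_x/v)_x$, all four functions $u_x/v$, $q$, $w_x/v$, $b_x/v$
are bounded in $L^2(0,T;H^1(\Omega))$, and thus in $L^2(0,T;L^\infty)$. As $v_x$
and $\theta_x$ are bounded in $L^\infty(0,T;L^2)$, the product rule bounds
$(u,\theta,w,b)_{xx}$ in $L^2(\Omega\times(0,T))$. The remaining terms are
contained in \eqref{eq:diss}, \eqref{eq:wb}, and \eqref{eq:H1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{p:v}, \ref{p:tlow}, \ref{p:tup}, and~\ref{p:full}, the
bounds \eqref{eq:mainvt} and \eqref{eq:mainH1} hold on $[0,T_*)$.
Lemma~\ref{l:local} then gives $T_*=\infty$.

The decay follows by the argument of \cite{LiLiang,LiLiu}. If $f$ is a component
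of $(u,\theta,w,b)$, then
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega f_x^2\dd x=-2\int_\Omega f_{xx}f_t\dd x,
\qquad
\frac{\mathrm d}{\mathrm dt}\int_\Omega v_x^2\dd x=2\int_\Omega v_xu_{xx}\dd x.
\]
By \eqref{eq:mainH1}, the function $\norm{(v,u,\theta,w,b)_x}_{L^2}^2$ belongs to
$W^{1,1}(0,\infty)$, so it tends to zero. Now apply
\[
\norm f_{L^p}\le C\norm f^{\frac12+\frac1p}\norm{f_x}^{\frac12-\frac1p}
\]
to the components of $(v-1,u,\theta-1,w,b)$. This proves \eqref{eq:maindec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\theta_*=\inf_{\Omega\times[0,T_*)}\theta>0$. Modify $\mu$ and $\kappa$ on
$(0,\theta_*/2)$ so that they remain smooth and positive and are constant near
zero. The new coefficients satisfy \eqref{eq:general} with $\gamma_-=\beta_-=0$,
so Theorem~\ref{thm:main} applies to them. By uniqueness, the resulting global
solution coincides with the given one on $[0,T_*)$. Its bounds and
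Lemma~\ref{l:local} force $T_*=\infty$, and the conclusions follow.
\end{proof}

\appendix
\section{Local existence and justification of the calculations}\label{sec:local}

For $\mathsf Z=(u,w,b,\theta-1)$, the system has the form
\[
v_t=u_x,\qquad\mathsf Z_t=\mathsf A(v,\theta)\mathsf Z_{xx}+\mathsf F,\qquad
\mathsf A=\operatorname{diag}\Bigl(\frac\mu v,\frac\lambda v,\frac\nu{v^2},
\frac{\kappa}{c_vv}\Bigr).
\]
The vector $\mathsf F$ is a sum of terms linear in $(v_x,\mathsf Z_x)$, terms
quadratic in $\mathsf Z_x$, and products $v_x\mathsf Z_x$. Their coefficients are
smooth functions of $(v,\mathsf Z)$. The Galerkin construction, the uniqueness
proof, and the continuation argument in \cite[Appendix A]{LiLiu} use only this
structure and the inequality
\begin{equation}\label{eq:prod}
\norm{g_xf_x}^2\le\varepsilon\norm{f_{xx}}^2
+C_\varepsilon(1+\norm{g_x}^4)\norm{f_x}^2.
\end{equation}
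The laws $\mu,\kappa$ enter only through their positivity and smoothness on a
compact range of temperatures. Lemma~\ref{l:local} therefore holds under
\eqref{eq:general}.

In the class \eqref{eq:class}, inequality \eqref{eq:prod} shows that $\tau+R$,
$q$, $w_x/v$, and $b_x/v$ belong to $L^2(0,T;H^1(\Omega))$. For almost every $t$,
the fluxes $\cF$ and $\cG$ are thus absolutely continuous along every segment.
The function $\cM(x,\cdot)$ is absolutely continuous because
$u_t,\theta_t\in L^2(0,T;L^2)$, and so is $\ell(x,\cdot)$ because
$u_x\in L^2(0,T;H^1)$. This justifies \eqref{eq:key} and \eqref{eq:ode} for each
fixed choice of the points.

The energy identities at the $H^1$ level follow from
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int af_x^2\dd x
=-\int(af_x)_xf_t\dd x+\frac12\int a_tf_x^2\dd x.
\]
We use this formula with $a=1$, $1/v$, or $\mu/v$, and with $f$ a component of
$\mathsf Z$ or $f=\int_1^\theta\kappa$. It is obtained by mollifying $f$ in time,
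since $a_t\in L^2_{t,x}$, $a_x\in L^\infty_tL^2_x$, and $f_x\in L^4_{t,x}$.

Finally, the linear problem in Lemma~\ref{l:holder} has a solution in
$L^2_sH^2_z\cap H^1_sL^2_z$, by the a priori estimate for $\psi_z$ given there.
To prove comparison, write $a\psi_{zz}=(a\psi_z)_z-a_z\psi_z$, test with the
positive part of the difference, and use $a_z\in L^\infty_sL^2_z$ and Gronwall's
inequality.

\end{document}
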